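\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[A short proof of incompactness]{A short proof of incompactness for the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa<\lambda=\lambda^\kappa$ be regular cardinals. Shelah proved that a non-reflecting stationary subset of $\lambda$, consisting of ordinals of cofinality $\kappa$, yields a graph with $\lambda$ nodes which is not $\kappa$-colourable although all its smaller subgraphs are. We give a one-page proof from the definitions. It uses no club guessing, no ladder system, no free families and no trees.
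\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction, pg.~\pageref{intro}
\smallskip

\noindent \S1\quad From a non-reflecting stationary set, pg.~\pageref{stat}
\begin{quote}
[The whole proof of the theorem, followed by its version without cardinal arithmetic.]
\end{quote}

\noindent \S2\quad From an almost free family, pg.~\pageref{free}
\begin{quote}
[A supplement on Shelah's second criterion. It is not used in \S1.]
\end{quote}

\section{Introduction}\label{intro}

\subsection{The question and the results}

Magidor asked whether a non-reflecting stationary subset of $S^\lambda_{\aleph_0}$ gives an uncountably chromatic graph with $\lambda$ nodes, all of whose smaller subgraphs are countably chromatic. Questions of this kind go back to Erd\H{o}s and Hajnal \cite{EH68}. The main theorem of Shelah \cite{Sh1006} gives such a graph, with $\kappa$ colours in place of $\aleph_0$, when:
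\begin{enumerate}
\item[$(*)$] $\kappa<\lambda=\lambda^\kappa$ are regular and some stationary $S\subseteq S^\lambda_\kappa$ does not reflect.
\end{enumerate}
Claim \ref{main} below is this theorem, and Claim \ref{chain} is its companion without the assumption $\lambda^\kappa=\lambda$.

We know of three earlier routes. The first is \cite[\S1]{Sh1006}; see also the exposition \cite{Ri}. It builds a graph on pairs of ordinals from a club-guessing sequence. Initial segments are coloured by proving that partial colourings can be extended using prescribed sets of colours. The second is the general criterion of \cite[\S2]{Sh1006}, developed in \cite{Sh1018}. To apply it one attaches ladders to the points of $S$, shows that the initial segments of this system are free while the whole system is not weakly free, and transfers both facts to a graph. The third, for $\kappa=\aleph_0$, is older: Todorcevic \cite{To} uses a non-special tree whose small subtrees are special. For more history, and for larger gaps under stronger hypotheses, see Lambie-Hanson and Rinot \cite[\S2.1]{LR}.

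Our graph is built in levels, by one rule:
\begin{quote}
at a level $\delta\in S$, give a new common neighbour to every set of earlier nodes which has fewer than $\kappa$ members below each level $\alpha<\delta$.
\end{quote}
No ladder is attached to $\delta$ in advance. So to defeat a colouring we may choose the ladder after seeing the colouring, and nothing has to be guessed. To colour an initial segment we cut it into blocks, colour the blocks independently, and handle the edges between blocks by a second, greedy, colouring. So the induction needs neither an extension property nor disjoint tails.

Several ingredients are borrowed. Raising the chromatic number by adding common neighbours is Zykov's device \cite{Zy}. Its transfinite use, with a node for every admissible choice of earlier neighbours, is in \cite[\S2]{Sh1006} and \cite{Sh1018}, which are the constructions closest to ours. Discarding the colours that occur only boundedly often is familiar from the graphs of Hajnal and M\'at\'e \cite{HM} and from Stage D of \cite[\S1]{Sh1006}. Cutting along a club disjoint from $S$ is the usual way to use non-reflection, as in \cite{Sh1006} and \cite[\S2.2]{LR}, and transfinite greedy colouring is in \cite{EH66}. What we contribute is the rule above and the resulting direct proof of both bounds.

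The supplementary Claims 1.2 and 2.2 of \cite{Sh1006} also assert that the small graphs have \emph{colouring} number $\le\kappa$. The argument in \cite[\S2]{Sh1006} bounds the colouring number on each of $\kappa$ pieces, and \cite{Sh1018} restates the addition in this piecewise form. We prove the piecewise form (\ref{more}(2) and \ref{transfer}(a)) and do not claim the other. Neither form is part of the main theorem.

\subsection{Preliminaries}

Throughout, $\kappa,\lambda,\mu$ are infinite cardinals.

\begin{definition}
A \emph{colouring} of a graph $G$ is a function on its nodes which gives adjacent nodes different values. The least number of values of a colouring is $\ch(G)$.
\end{definition}

\begin{definition}
Let $\kappa<\lambda$ be regular and put $S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$. A set $S\subseteq S^\lambda_\kappa$ is \emph{non-reflecting} if every limit ordinal $\gamma<\lambda$ has a club (a closed unbounded subset) disjoint from $S$.
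\end{definition}

This is the usual notion: when $\cf(\gamma)=\aleph_0$ the demand is automatic, as a cofinal $\omega$-sequence of successor ordinals is such a club.

\begin{definition}
A graph has \emph{colouring number} $\le\kappa$ if its nodes can be well-ordered so that each has fewer than $\kappa$ earlier neighbours.
\end{definition}

Such a graph has chromatic number $\le\kappa$: give each node in turn the least colour not used on its earlier neighbours.

\section{From a non-reflecting stationary set}\label{stat}

\begin{claim}[{Shelah \cite[1.1]{Sh1006}}]\label{main}
Some graph $G$ with $\lambda$ nodes satisfies $\ch(G)>\kappa$, while $\ch(G')\le\kappa$ for all subgraphs $G'$ with fewer than $\lambda$ nodes, provided that:
\begin{enumerate}
\item[(a)] $\kappa<\lambda$ are regular;
\item[(b)] $\lambda^\kappa=\lambda$;
\item[(c)] $S\subseteq S^\lambda_\kappa$ is stationary and non-reflecting.
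\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A}: The graph.

Define sets $V_\delta$ by recursion on $\delta<\lambda$, writing $V_{<\gamma}=\bigcup_{\delta<\gamma}V_\delta$. For $\delta\notin S$ let $V_\delta=\emptyset$, and for $\delta\in S$ let
\[
V_\delta=\bigl\{(\delta,A): A\subseteq V_{<\delta}\text{ and }|A\cap V_{<\alpha}|<\kappa\text{ for all }\alpha<\delta\bigr\}.
\]
The set of nodes of $G$ is $V_{<\lambda}$, and the edges join each node $(\delta,A)$ to the members of $A$. We call $\delta$ the \emph{level} of $(\delta,A)$, and write $G_\gamma$ for the subgraph induced on $V_{<\gamma}$.

Each $A$ above has size $\le\kappa$, since $\cf(\delta)=\kappa$. So by induction $|V_\delta|\le\lambda^\kappa$ for all $\delta$. Also $(\delta,\emptyset)$ is a node for every $\delta\in S$. Hence $\lambda\le|V_{<\lambda}|\le\lambda^\kappa$, and by (b) $G$ has $\lambda$ nodes.

\medskip\noindent
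\underline{Stage B}: $\ch(G_\gamma)\le\kappa$ for all $\gamma<\lambda$.

As $\lambda$ is regular, this covers every subgraph with fewer than $\lambda$ nodes. We use induction on $\gamma$. The graph $G_0$ is empty. No edge lies inside a level, so in passing from $G_\gamma$ to $G_{\gamma+1}$ one new colour suffices.

Let $\gamma$ be a limit ordinal, and take a club $C$ of $\gamma$ disjoint from $S$, with $0\in C$. It partitions $V_{<\gamma}$ into the \emph{blocks} $V_{<\xi'}\setminus V_{<\xi}$, where $\xi<\xi'$ are consecutive members of $C$. Applying the induction hypothesis to each block separately, we get $c:V_{<\gamma}\to\kappa$ which is a colouring on every block.

Let $v=(\delta,A)$ lie in the block $V_{<\xi'}\setminus V_{<\xi}$. Then $\xi<\delta$, since $\xi\le\delta$, $\delta\in S$ and $\xi\notin S$. So the set $A\cap V_{<\xi}$ of neighbours of $v$ in earlier blocks has size $<\kappa$. We can therefore define, by recursion on the level,
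\[
d(v)=\min\bigl(\kappa\setminus\{d(u):u\in A\cap V_{<\xi}\}\bigr).
\]
Adjacent nodes differ under $c$ if they lie in the same block, and under $d$ otherwise. So $v\mapsto(c(v),d(v))$ colours $G_\gamma$ with $|\kappa\times\kappa|=\kappa$ colours.

\medskip\noindent
\underline{Stage C}: $\ch(G)>\kappa$.

Suppose that $c:V_{<\lambda}\to\kappa$ is a colouring. Let $L_i$ be the set of levels on which the colour $i$ occurs, and let $U=\{i<\kappa:\sup L_i=\lambda\}$. Choose $\delta\in S$ such that
\[
\sup(L_i\cap\delta)=\delta\ \text{ for }i\in U,
\qquad
L_i\subseteq\delta\ \text{ for }i\in\kappa\setminus U.
\]
This is possible because each of these $\kappa$ demands holds on a club of $\lambda$, and $S$ is stationary.

Let $\langle\alpha_i:i<\kappa\rangle$ be increasing and cofinal in $\delta$. For $i\in U$ pick a node $v_i$ of colour $i$ with level in $[\alpha_i,\delta)$. Only the $v_i$ with $i<j$ can lie in $V_{<\alpha_j}$, so
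\[
v=(\delta,\{v_i:i\in U\})
\]
is a node. Let $i=c(v)$. Then $\delta\in L_i$, so $i\in U$ by the choice of $\delta$. Thus $v$ is adjacent to $v_i$, which also has colour $i$, a contradiction.
\end{proof}

\begin{claim}[{Shelah \cite[1.2]{Sh1006}}]\label{chain}
Assume only \textup{(a)} and \textup{(c)} of \ref{main}. Then there are a graph $G_\lambda$ and an increasing continuous chain $\langle G_\gamma:\gamma\le\lambda\rangle$ of induced subgraphs, each with $\lambda^\kappa$ nodes, such that $\ch(G_\gamma)\le\kappa$ exactly when $\gamma<\lambda$.
\end{claim}

\begin{proof}
Clause (b) was used only in the last sentence of Stage A. Add one fixed set of $\lambda^\kappa$ isolated nodes to all the graphs $G_\gamma$ defined there.
\end{proof}

The construction gives a little more.

\begin{observation}\label{more}
1) The graph $G$ of Stage A has chromatic number exactly $\kappa^+$.

\noindent
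2) For $\gamma<\lambda$, the nodes of $G_\gamma$ split into countably many sets, each inducing a graph of colouring number $\le\kappa$.

\noindent
3) Claims \ref{main} and \ref{chain} hold also for singular $\kappa$, with $S\subseteq S^\lambda_{\cf(\kappa)}$.
\end{observation}

\begin{proof}
1) Well-order the nodes level by level. Each has at most $\kappa$ earlier neighbours, so $\ch(G)\le\kappa^+$.

2) Call $D\subseteq S$ \emph{discrete} if $\sup(D\cap\delta)<\delta$ for all $\delta\in D$. The nodes with level in a discrete set, well-ordered level by level, each have fewer than $\kappa$ earlier neighbours. So it suffices to recall the standard fact that $S\cap\gamma$ is a union of discrete sets $D_n$, $n<\omega$. This follows by induction on $\gamma$. A successor step adds at most one point. At a limit step take $C$ as in Stage B, decompose $S\cap(\xi,\xi')$ for each pair $\xi<\xi'$ of consecutive members of $C$, and let $D_n$ be the union of the $n$-th pieces. It is discrete because these intervals are open and pairwise disjoint.

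3) In Stage C take $\langle\alpha_i:i<\kappa\rangle$ non-decreasing and cofinal in $\delta$. Nothing else changes.
\end{proof}

\section{From an almost free family}\label{free}

For completeness we also treat the chromatic conclusions of \cite[2.2]{Sh1006}. The graph in this section is a variant of Shelah's, with intersecting tails in place of equal coordinates. Fix functions $\eta_\alpha$ from $\kappa$ to the ordinals, for $\alpha<\alpha_*$, and a cardinal $\mu=\mu^\kappa\ge|\alpha_*|$. Write $T_\alpha(i)=\{\eta_\alpha(\varepsilon):i\le\varepsilon<\kappa\}$.

\begin{definition}[{\cite[2.1]{Sh1006}}]
Let $u\subseteq\alpha_*$.

\noindent
1) $u$ is \emph{free} if for some $h:u\to\kappa$ the sets $T_\alpha(h(\alpha))$, $\alpha\in u$, are pairwise disjoint.

\noindent
2) $u$ is \emph{weakly free} if it is the union of sets $u_{\varepsilon,\zeta}$ $(\varepsilon,\zeta<\kappa)$ such that $\alpha\mapsto\eta_\alpha(\varepsilon)$ is one-to-one on $u_{\varepsilon,\zeta}$.
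\end{definition}

\begin{claim}\label{transfer}
There is a graph $H$ with at most $\mu$ nodes, divided into levels $W_\alpha$ $(\alpha<\alpha_*)$, with the following properties. Here $H_u$ is the subgraph induced on $\bigcup_{\alpha\in u}W_\alpha$.
\begin{enumerate}
\item[(a)] If $u$ is free, then the nodes of $H_u$ split into $\kappa$ sets, each inducing a graph of colouring number $\le\kappa$. Hence $\ch(H_u)\le\kappa$.
\item[(b)] If $\ch(H)\le\kappa$, then $\alpha_*$ is weakly free.
\item[(c)] If $\ch(H)\le\kappa$ and every subset of $\alpha_*$ of size $\le\kappa$ is free, then $\alpha_*$ is free.
\end{enumerate}
\end{claim}

\begin{proof}
By recursion, let $W_\alpha$ consist of all pairs $(\alpha,f)$, where $f$ is a partial function on $\kappa$ and each value $f(i)$ belongs to
\[
N_\alpha(i)=\bigcup\{W_\beta:\beta<\alpha,\ T_\beta(i)\cap T_\alpha(i)\ne\emptyset\}.
\]
Join $(\alpha,f)$ to the values of $f$. By induction $|W_\alpha|\le\mu^\kappa=\mu$.

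(a) Let $h$ witness that $u$ is free, and let the $j$-th set consist of the nodes with level in $h^{-1}\{j\}$. If $(\alpha,f)$ and $f(i)\in W_\beta$ both lie in this set, then $T_\beta(i)$ meets $T_\alpha(i)$ while $T_\beta(j)$ misses $T_\alpha(j)$, so $i<j$. Thus within this set each node has at most $|j|<\kappa$ neighbours of lower level.

(b) Fix a colouring of $H$ into $\kappa$. For every $\alpha$, some colour $i=h(\alpha)$ occurs on $W_\alpha$ but not on $N_\alpha(i)$. Otherwise choose $f(i)\in N_\alpha(i)$ of colour $i$ for each colour $i$ occurring on $W_\alpha$; then $(\alpha,f)\in W_\alpha$ has a neighbour of its own colour.

If $\beta<\alpha$ and $h(\beta)=h(\alpha)=i$, then $i$ occurs on $W_\beta$, so $W_\beta\not\subseteq N_\alpha(i)$. Therefore:
\begin{enumerate}
\item[$\oplus$] for each $i<\kappa$, the sets $T_\alpha(i)$ with $h(\alpha)=i$ are pairwise disjoint.
\end{enumerate}
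In particular $\alpha\mapsto\eta_\alpha(i)$ is one-to-one on $h^{-1}\{i\}$, so $\alpha_*$ is weakly free.

(c) With $h$ as in (b), link $\alpha$ and $\beta$ when $T_\alpha(h(\alpha))$ meets $T_\beta(h(\beta))$. By $\oplus$, each ordinal lies in $T_\alpha(h(\alpha))$ for at most $\kappa$ indices $\alpha$. So each index is linked to at most $\kappa$ others, and the connected components of this relation have size $\le\kappa$. Let $g:\alpha_*\to\kappa$ witness freeness on each component separately. Then $\alpha\mapsto\max\{g(\alpha),h(\alpha)\}$ witnesses that $\alpha_*$ is free.
\end{proof}

\begin{conclusion}[{Shelah \cite[2.2]{Sh1006}}]
Let $\lambda\le\mu$ be regular.

\noindent
1) Suppose that $\langle u_\gamma:\gamma\le\lambda\rangle$ is increasing and continuous, $u_\gamma$ is free for $\gamma<\lambda$, and $u_\lambda=\alpha_*$ is not weakly free. Then $\langle H_{u_\gamma}:\gamma\le\lambda\rangle$ is an increasing continuous chain of graphs with at most $\mu$ nodes, and $\ch(H_{u_\gamma})\le\kappa$ exactly when $\gamma<\lambda$.

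\noindent
2) Suppose that $\alpha_*$ is not free but all its subsets of size $<\lambda$ are. Then some graph with $\mu$ nodes has chromatic number $>\kappa$, while all its subgraphs with fewer than $\lambda$ nodes have chromatic number $\le\kappa$.
\end{conclusion}

\begin{proof}
1) Apply \ref{transfer}(a),(b).

2) If $\lambda>\kappa$, add $\mu$ isolated nodes to $H$ and apply \ref{transfer}(a),(c). If $\lambda\le\kappa$, take the complete graph on $\mu$ nodes, noting that $\mu=\mu^\kappa>\kappa$.
\end{proof}

\end{document}
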